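# Sharp stability of molecules in the ultrarelativistic Thomas–Fermi–Weizsäcker model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benguria, Loss and Siedentop proved that molecules in the ultrarelativistic Thomas–Fermi–Weizsäcker model are stable if all nuclear charges lie below a bound that is strictly smaller than the atomic critical charge. We prove the optimal statement: a molecule is stable if and only if each of its atoms is. This holds whenever the dimensionless coupling $\eta=8\pi\alpha a^2/b^4$ is at most $1$; its physical value is below $0.013$. The condition on $\eta$ is sharp: for every $\eta>1$, two subcritical atoms can form an unstable molecule. We also determine the critical charge, which is of order $1/\alpha$, up to an explicit error of order $\alpha$.

## 1. Introduction and results

Let $a,b,\alpha>0$. For nuclei of charges $z_j>0$ at distinct points $R_1,\dots,R_K\in\mathbb R^3$, set

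$$
\xi(\rho)=a^2\int|\nabla\rho^{1/3}|^2+b^2\int\rho^{4/3}-\alpha\sum_j\int\frac{z_j\,\rho(x)}{|x-R_j|}\,dx+\frac\alpha2\iint\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy,
$$

$$
U=\alpha\sum_{i<j}\frac{z_iz_j}{|R_i-R_j|}.
$$

A density $\rho\ge0$ is admissible if $\rho\in L^{4/3}$, $\nabla\rho^{1/3}\in L^2$, and its Coulomb energy is finite. The functional is the ultrarelativistic version of the model of Engel and Dreizler [ED]. Its physical constants are

$$
a^2=\frac{3\lambda}{8\pi^2}(3\pi^2)^{2/3},\qquad b^2=\frac34(3\pi^2)^{1/3},\tag{1}
$$

and $\alpha\approx1/137$. The usual choices of $\lambda$ are $1/9$, $0.185$, $1/5$ and $1$.

There are two critical charges.

- $z_{\rm at}$ is the largest $z$ such that $\xi\ge0$ for one nucleus of charge $z$.
- $z_{\rm mol}$ is the largest $z$ such that $\xi+U\ge0$ for all $K$, all positions, and all charges $z_j\le z$.

Clearly $z_{\rm mol}\le z_{\rm at}$. We write

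$$
z_0=\frac{4ab}{3\alpha},\qquad \eta=\frac{8\pi\alpha a^2}{b^4}.
$$

For the constants (1), $z_0=\sqrt{3\lambda/2}/\alpha$ and $\eta=16\alpha\lambda/(3\pi)$.

### Previous results

Benguria and Pérez-Oyarzún [BP] proved $z_{\rm at}\ge z_0$, together with an upper bound of the form $z_0+\mathrm{const}\cdot a^3/b^3$ (see Remark 1). They also proved stability of molecules whose total charge is at most $z_0$.

Using the electrostatic inequality of Lieb and Yau [LY], Benguria, Loss and Siedentop [BLS, Theorem 1.3] obtained

$$
z_{\rm mol}\ge z_0\sqrt{1-x},\qquad\text{where }x\in(0,1)\text{ solves }\ \frac{1-x}{x^3}=\frac{64}{9\eta\,(4+9\alpha^4)}.\tag{2}
$$

As $\alpha\to0$ with $a,b$ fixed, this leaves a gap of order $\alpha^{-2/3}$ between the lower and upper bounds for $z_{\rm mol}$.

To my knowledge, (2) has not been improved. The later papers [CS, CFS, S, BS2] treat the massive Engel–Dreizler functional, which has an additional logarithmic factor in the gradient term and no atomic critical charge. A two-dimensional analogue is treated in [BGT].

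### New results

**Theorem 1 (sharp stability).** *Let $\eta\le1$. For every $K$ and all distinct $R_1,\dots,R_K$,*

$$
\inf_\rho\,\xi(\rho)+U\ \begin{cases}\ \ge0&\text{if }\max_j z_j\le z_{\rm at},\\ \ =-\infty&\text{if }\max_j z_j> z_{\rm at}.\end{cases}
$$

*In particular, $z_{\rm mol}=z_{\rm at}$.*

**Theorem 2 (the critical charge).** *For all $a,b,\alpha>0$,*

$$
\frac{4ab}{3\alpha}+\frac{1}{1+4\eta}\cdot\frac{7\pi a^3}{3b^3}\ \le\ z_{\rm at}\ \le\ \frac{4ab}{3\alpha}+\frac{7\pi a^3}{3b^3}.
$$

**Theorem 3 (the coupling condition is optimal).** *Let $\eta>1$. Then there is a diatomic molecule with $z_1=z_2<z_{\rm at}$ and an admissible $\rho$ such that $\xi(\rho)+U<0$. Consequently,*

$$
z_{\rm mol}=z_{\rm at}\quad\Longleftrightarrow\quad 8\pi\alpha a^2\le b^4 .
$$

For the constants (1), the condition reads $\alpha\lambda\le3\pi/16$. Theorems 1 and 2 reduce the uncertainty in $z_{\rm mol}$ from order $\alpha^{-2/3}$ to order $\alpha$. At $\alpha=1/137$ they give the following values.

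| $\lambda$ | Bound (2), evaluated | Stable charge reported in [BLS] | $z_{\rm mol}$ by Theorems 1 and 2 |
|---|---|---|---|
| $1/9$ | 53.4 | 55 | $[55.9467,\ 55.9469]$ |
| $0.185$ | 68.3 | 71 | $[72.2050,\ 72.2055]$ |
| $1/5$ | 70.9 | 74 | $[75.0782,\ 75.0787]$ |
| $1$ | 152.0 | – | $[168.223,\ 168.245]$ |

**Remark 1.** In [BLS, Theorem 1.1], the upper bound of [BP] is quoted as $z_0+7\pi a^3/(6b^3)$. The lower bound in Theorem 2 shows that this cannot hold for $\eta<1/4$. The correct coefficient is $7\pi/3$. The upper bound in Theorem 2 is a simple trial-function computation, and the new part is the matching lower bound.

**Remark 2.** For $\eta>1$ we do not determine $z_{\rm mol}$. However, replacing $a$ by $a/\sqrt\eta$ lowers the energy, so Theorems 1 and 2 give $z_{\rm mol}>z_0/\sqrt\eta$.

This exceeds the bound (2) whenever $\eta\le5$ or $\alpha\ge1$. Indeed, $1-x\ge1/\eta$ would force $(1-1/\eta)^3\ge x^3\ge9(4+9\alpha^4)/64$, which fails in both cases. Thus, for the constants (1) with $\lambda\le1$, we improve (2) for every $\alpha>0$.

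### Method

Theorem 1 follows from a no-binding inequality, analogous to Teller's theorem in Thomas–Fermi theory [T, LS]. In the nonrelativistic theory the gradient term destroys Teller's theorem [BBL]. Here it survives exactly when $\eta\le1$, although the gradient term is not convex in $\rho$.

The proof replaces each nucleus by a screening cloud, in the spirit of Onsager [O]. It also uses a linear combination of $\rho^{1/3}$ and the electrostatic potential. A related combination appears in a maximum-principle argument of Benguria and Siedentop [BS1] for the excess charge of a different functional.

Only standard facts from analysis [LL, GT] are used without proof.

## 2. Normalization and preliminaries

Write

$$
GF=F*\frac1{4\pi|x|},\qquad Q(F)=\int F\,GF .
$$

Let $\dot H^1=\{u\in L^6(\mathbb R^3):\nabla u\in L^2\}$ and $X=\dot H^1\cap L^4$. An unlabelled norm is an $L^2$ norm.

We use the following standard facts. A locally integrable $F\ge0$ has $Q(F)<\infty$ if and only if $F=-\Delta h$ for some $h\in\dot H^1$. In that case $h=GF$, and $\int\nabla h\cdot\nabla\varphi=\int F\varphi$ for all $\varphi\in\dot H^1$. Also, $Q(F)\le C\|F\|_{6/5}^2$.

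Put

$$
\rho=(\tau u)^3,\qquad \tau^4=\frac{a^2}{8\pi\alpha},\qquad k_j=\frac{\alpha\tau z_j}{a^2},\qquad \beta=\frac{b^2\tau^2}{a^2}=\eta^{-1/2}.
$$

Admissible densities correspond to the set $\mathcal A=\{u\in X:u\ge0,\ Q(u^3)<\infty\}$. With $V_j=k_j/|x-R_j|$, substitution gives $\xi(\rho)+U=a^2\tau^2\mathcal E(u)$, where

$$
\mathcal E(u)=\mathcal F(u)-\sum_j\int V_ju^3+\mathcal U,
$$

$$
\mathcal F(u)=\|\nabla u\|^2+\beta\int u^4+\frac14Q(u^3),\qquad \mathcal U=4\pi\sum_{i\ne j}\frac{k_ik_j}{|R_i-R_j|}.
$$

The energy of the $j$-th atom alone is $\mathcal E_j(u)=\mathcal F(u)-\int V_ju^3$. The charge $z_{\rm at}$ corresponds to

$$
k_{\rm at}=\inf_{0\ne u\in\mathcal A}\frac{\mathcal F(u)}{I(u)},\qquad I(u)=\int\frac{u^3}{|x|}.\tag{3}
$$

The dilation $u\mapsto t\,u(t\,\cdot)$ multiplies both $\mathcal F$ and $I$ by $t$.

To prove $\mathcal E\ge0$ on $\mathcal A$, it suffices to consider $0\le u\in C_c^\infty$. To see this, note that the attraction terms are continuous on $X$, because $|x|^{-1}\in L^2+L^4$. Multiplying $u$ by expanding smooth cutoffs gives convergence in $X$, and $Q(u^3)$ converges by dominated convergence. Mollifying a compactly supported $u$ gives convergence of $u$ in $X$ and of $u^3$ in $L^{6/5}$.

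## 3. No binding: proof of Theorem 1

**Proposition 4.** *Let $\beta\ge1$ and let $k_1,\dots,k_K>0$ be arbitrary. For every $0\le u\in C_c^\infty$ there exist $u_1,\dots,u_K\in\mathcal A$ such that*

$$
\mathcal E(u)\ge\sum_j\mathcal E_j(u_j).
$$

*Proof.* **Step 1: rewriting $\mathcal F$.** Since $\beta\ge1$, there is $c\ge1$ with

$$
\beta=\frac{3c^2+1}{4c}.
$$

Define

$$
T(v)=\|\nabla v\|^2+\frac1{4c}\int v^4\quad(v\in X),\qquad H[v]=cv+\tfrac12Gv^3\quad(v\in\mathcal A).
$$

We have $\|\nabla H[v]\|^2=c^2\|\nabla v\|^2+c\int v^4+\frac14Q(v^3)$. By the choice of $c$,

$$
\mathcal F(v)=\|\nabla H[v]\|^2-(c^2-1)\,T(v).\tag{4}
$$

**Step 2: a screening cloud for each nucleus.** Let $P=\frac32cu^2$. By the Lax–Milgram theorem there is $h_j\in\dot H^1$ with $(-\Delta+P)h_j=PV_j$. Set

$$
w_j=V_j-h_j,\qquad m_j=Pw_j=-\Delta h_j .
$$

The function $m_j$ is in $L^2$ and has compact support. Hence $h_j=Gm_j$ is continuous and vanishes at infinity.

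It follows that $w_j$ tends to $+\infty$ at $R_j$ and to $0$ at infinity. On the open set $\{w_j<0\}$ we have $\Delta w_j=Pw_j\le0$, so this set is empty by the minimum principle. Therefore

$$
w_j\ge0,\qquad m_j\ge0,\qquad 0\le h_j\le V_j .
$$

For $i\neq j$ we obtain

$$
\int m_ih_j\le\int m_iV_j=4\pi k_j\,h_i(R_j)\le\frac{4\pi k_ik_j}{|R_i-R_j|}.
$$

Summing gives

$$
\sum_{i\ne j}\int m_ih_j\le\mathcal U.\tag{5}
$$

**Step 3: the atomic functions.** The functional

$$
J_j(v)=\frac2c\int m_jv-T(v)
$$

is continuous and strictly concave on the reflexive space $X$, and it tends to $-\infty$ as $\|v\|_X\to\infty$. Let $u_j$ be its unique maximizer. Since $J_j(|v|)\ge J_j(v)$, we have $u_j\ge0$. The Euler equation is

$$
-c\Delta u_j+\tfrac12u_j^3=m_j .
$$

Thus $\frac12u_j^3=-\Delta(h_j-cu_j)$ with $h_j-cu_j\in\dot H^1$. Consequently

$$
u_j\in\mathcal A,\qquad H[u_j]=h_j.\tag{6}
$$

**Step 4: an identity.** Let $V,h,w,m,J$ be the sums over $j$ of $V_j,h_j,w_j,m_j$, together with

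$$
J(v)=\frac2c\int mv-T(v).
$$

(So $J$ contains $T$ only once.) For $v\in\mathcal A$,

$$
\|\nabla H[v]\|^2=\|\nabla(H[v]-h)\|^2+2c\int mv+\int hv^3-\int mh .
$$

Insert this in (4), and use $2c=(c^2-1)\frac2c+\frac2c$ and $\frac2cm=3u^2w$. The result is

$$
\mathcal F(v)-\int Vv^3=\|\nabla(H[v]-h)\|^2+(c^2-1)J(v)+\int w\,(3u^2v-v^3)-\int mh.\tag{7}
$$

The same computation gives (7) with $V_j,h_j,w_j,m_j,J_j$ in place of $V,h,w,m,J$.

Apply (7) with $v=u$, and apply its $j$-th version with $v=u_j$. Using (6) and the factorization $2u^3-3u^2u_j+u_j^3=(u-u_j)^2(2u+u_j)$, we find

$$
\begin{aligned}
\mathcal E(u)-\sum_j\mathcal E_j(u_j)
={}&\|\nabla(H[u]-h)\|^2+(c^2-1)\Big(J(u)-\sum_jJ_j(u_j)\Big)\\
&+\sum_j\int w_j\,(u-u_j)^2(2u+u_j)+\Big(\mathcal U-\sum_{i\ne j}\int m_ih_j\Big).
\end{aligned}\tag{8}
$$

The second line is nonnegative, by $w_j\ge0$ and (5).

**Step 5: the first line of (8).** Let $v=\max_ju_j\in X$. Almost everywhere,

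$$
|\nabla v|^2\le\sum_j|\nabla u_j|^2,\qquad v^4\le\sum_ju_j^4,\qquad mv\ge\sum_jm_ju_j .
$$

Hence $\sum_jJ_j(u_j)\le J(v)$.

Put $\varphi=v-u$. Expanding the gradient term and using $v^4\ge u^4+4u^3\varphi$ gives

$$
J(v)\le J(u)+\frac2c\int\nabla(h-H[u])\cdot\nabla\varphi-\|\nabla\varphi\|^2\le J(u)+\frac1{c^2}\|\nabla(H[u]-h)\|^2 .
$$

Since $c\ge1$, the first line of (8) is therefore at least

$$
\Big(1-\frac{c^2-1}{c^2}\Big)\|\nabla(H[u]-h)\|^2\ge0.\qquad\square
$$

*Proof of Theorem 1.* The hypothesis $\eta\le1$ means $\beta\ge1$. If all $k_j\le k_{\rm at}$, then each $\mathcal E_j$ is nonnegative on $\mathcal A$. Proposition 4 and the approximation argument of Section 2 give $\mathcal E\ge0$ on $\mathcal A$.

If some $k_j>k_{\rm at}$, choose $u$ with $\mathcal E_j(u)<0$ and dilate it about $R_j$. The molecular energy of the dilated function is at most $t\,\mathcal E_j(u)+\mathcal U$, which tends to $-\infty$ as $t\to\infty$. $\square$

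## 4. The critical charge: proof of Theorem 2

Consider one nucleus at the origin. Put $v=\sqrt\beta\,u$ and $\kappa=k/\sqrt\beta=\alpha z/(ab)$. Then

$$
\beta\,\mathcal E(u)=\|\nabla v\|^2+\int v^4-\kappa\int\frac{v^3}{|x|}+\frac\eta4Q(v^3).
$$

We must show that the critical value of $\kappa$ satisfies

$$
\frac43+\frac{7\eta}{24(1+4\eta)}\le\kappa_{\rm at}\le\frac43+\frac{7\eta}{24}.\tag{9}
$$

Multiplying (9) by $ab/\alpha$ gives the theorem.

For radial $v=g(r)/r$, set $M(r)=\int_r^\infty g(t)^3t^{-2}\,dt$. Norms of functions of $r$ are taken in $L^2((0,\infty),dr)$. By Newton's theorem,

$$
\frac{Q(v^3)}{4\pi}=\iint\min(r,t)\,\frac{g(r)^3}{r^2}\,\frac{g(t)^3}{t^2}\,dr\,dt=\|M\|^2 .
$$

Hence, for radial $v$, the quantity $\beta\mathcal E(u)/4\pi$ equals

$$
\mathcal R(g)=\int_0^\infty\Big(g'^2+\frac{g^4-\kappa g^3}{r^2}\Big)dr+\frac\eta4\|M\|^2 .
$$

**Step 1: reduction to radial functions when $\kappa\le2$.** Let $0\le v\in C_c^\infty$, and put $\gamma(r,\vartheta)=rv(r\vartheta)$ for $\vartheta\in S^2$. A bar denotes the average over $S^2$. Then

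$$
\frac{\beta\mathcal E(u)}{4\pi}=\int_0^\infty\Big(\overline{(\partial_r\gamma)^2}+\frac1{r^2}\,\overline{|\nabla_\vartheta\gamma|^2+\gamma^4-\kappa\gamma^3}\Big)dr+\frac\eta{16\pi}Q(v^3).
$$

Let $g=(\overline{\gamma^2})^{1/2}$. This function is Lipschitz, vanishes at $0$ and for large $r$, and satisfies $g'^2\le\overline{(\partial_r\gamma)^2}$.

Convexity and rotation invariance of $Q$, followed by Jensen's inequality, give

$$
Q(v^3)\ge Q(\overline{v^3})\ge Q(g^3/r^3).
$$

By the Poincaré inequality on $S^2$, and since $0\le\bar\gamma\le g$,

$$
\overline{|\nabla_\vartheta\gamma|^2}\ge2(g^2-\bar\gamma^2)\ge2g(g-\bar\gamma)=\overline{(\gamma-g)^2}.
$$

From $\overline{\gamma^2}=g^2$ we also get

$$
\overline{\gamma^4}-g^4=\overline{(\gamma-g)^2(\gamma+g)^2},\qquad \overline{\gamma^3}-g^3=\overline{(\gamma-g)^2(\gamma+g/2)} .
$$

Since $1+(\gamma+g)^2\ge2(\gamma+g)\ge\kappa(\gamma+g/2)$, we conclude that $\beta\mathcal E(u)/4\pi\ge\mathcal R(g)$.

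Replacing $g$ by $\min(g,3\kappa/4)$ does not increase $\mathcal R$, because $t^4-\kappa t^3$ is increasing for $t\ge3\kappa/4$. For the lower bound in (9), we may therefore assume $0\le g\le3\kappa/4$.

**Step 2: identities.** Let $g$ be as in Step 1, or let $g=r/(1+r)$. Define

$$
e=g'-\frac{g(1-g)}r,\qquad N=\frac{g+g^2}{2r},\qquad I_n=\int_0^\infty\frac{g^n}{r^2}\,dr\quad(n=2,3,4).
$$

For $n=1,2,3$,

$$
\Big(\frac{g^n}r\Big)'=\frac{ng^{n-1}e}r+\frac{(n-1)g^n-ng^{n+1}}{r^2}.\tag{10}
$$

Integrating the cases $n=2$ and $n=3$ gives

$$
\int_0^\infty\frac{ge}r\,dr=I_3-\frac12I_2,\qquad\int_0^\infty\frac{g^2e}r\,dr=I_4-\frac23I_3.\tag{11}
$$

Expanding $g'^2=(e+g(1-g)/r)^2$ and using (11), we obtain

$$
\mathcal R(g)=\|e\|^2+\frac\eta4\|M\|^2-\Big(\kappa-\frac43\Big)I_3.\tag{12}
$$

Equation (11) also gives

$$
\|N\|^2=\frac14(I_2+2I_3+I_4)=\frac76I_3+\frac14\int_0^\infty\frac{(g^2-2g)\,e}r\,dr.\tag{13}
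$$

Finally, (10) with $n=1,2$ gives $N'=(1+2g)e/(2r)-g^3/r^2$. Since $M$ and $N$ vanish at infinity,

$$
M(r)-N(r)=\int_r^\infty\frac{(1+2g(t))\,e(t)}{2t}\,dt.\tag{14}
$$

**Step 3: upper bound.** Take $g=r/(1+r)$, which corresponds to $v=(1+|x|)^{-1}\in\mathcal A$. Then $e=0$, so $M=N$ and $\|M\|^2=\frac76I_3$. By (12),

$$
\mathcal R(g)=\Big(\frac43+\frac{7\eta}{24}-\kappa\Big)I_3 .
$$

This proves the upper bound in (9).

**Step 4: lower bound.** Let $\kappa$ equal the left side of (9). Then $\kappa<5/3$, so Step 1 applies.

Since $|g^2-2g|/r\le4N$, equation (13) yields

$$
\tfrac76I_3\le\|N\|^2+\|N\|\,\|e\|\le\big(\|N\|+\tfrac12\|e\|\big)^2 .
$$

Apply Hardy's inequality $\big\|\int_r^\infty F(t)\,dt/t\big\|\le2\|F\|$ to (14). As $g\le3\kappa/4\le5/4$, this gives $\|M-N\|\le\frac72\|e\|$. By the Cauchy–Schwarz inequality,

$$
\frac76I_3\le\big(\|M\|+4\|e\|\big)^2\le\Big(\frac4\eta+16\Big)\Big(\frac\eta4\|M\|^2+\|e\|^2\Big).
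$$

That is,

$$
\|e\|^2+\frac\eta4\|M\|^2\ge\frac{7\eta}{24(1+4\eta)}\,I_3 .
$$

Now (12) gives $\mathcal R(g)\ge0$, which completes the proof of (9). $\square$

## 5. Binding for $\eta>1$: proof of Theorem 3

In this section $\beta<1$ and $k=k_{\rm at}$. It suffices to find a state of negative energy for two nuclei of charge $k$. By continuity, its energy stays negative when both charges are lowered slightly.

### Step 1: a critical atom exists

By dilation, choose a minimizing sequence $u_n$ for (3) with $I(u_n)=1$. It is bounded in $X$. A subsequence converges to some $u\ge0$ weakly in $X$, almost everywhere, and in $L^5_{\rm loc}$. Moreover,

$$
\int_{|x|>L}\frac{u_n^3}{|x|}\le\|u_n\|_4^3\,(4\pi/L)^{1/4}.
$$

Hence $I(u)=1$. Weak lower semicontinuity and Fatou's lemma give $\mathcal F(u)\le k$. So $u\neq0$ minimizes the atomic energy $\mathcal F-kI$, and its energy is zero.

Let

$$
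\phi=\frac k{|x|}-\frac12Gu^3 .
$$

Here $Gu^3$ is bounded and continuous, because $u^3\in L^{4/3}\cap L^2$.

Suppose $\phi(R)<0$ for some $R\ne0$. Placing a second nucleus of charge $k$ at $R$ gives $\mathcal E(u)=8\pi k\,\phi(R)<0$, and we are done. **From now on we assume $\phi\ge0$.**

### Step 2: basic bounds

The variations $|u+t\varphi|$ with $\varphi\in C_c^\infty$ give

$$
-\Delta u=f:=\tfrac32\phi u^2-2\beta u^3.\tag{15}
$$

Since $0\le\phi\le k/|x|$ and $u\in L^4\cap L^6$, we have $f\in L^{4/3}$. Hence $u=Gf\in L^{12}$, and so $f\in L^p$ for $4/3\le p<2$. It follows that $u$ is continuous and vanishes at infinity. By elliptic regularity, $u$ and $\phi$ are smooth away from the origin.

The function $u-3k/(4\beta|x|)$ is subharmonic wherever it is positive. By the maximum principle, $u\le3k/(4\beta|x|)$.

Thus $|\Delta u|\le Cu/|x|^2$. Harnack's inequality on annuli shows that $u>0$ away from the origin, and that $u(x)\le Cu(x')$ whenever $\frac12\le|x|/|x'|\le2$.

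With a bar denoting spherical averages, define the bounded functions

$$
g(r)=r\,\bar u(r)>0,\qquad q(r)=r\,\bar\phi(r)\ge0 .
$$

Then

$$
u(x)\le\frac{Cg(|x|)}{|x|},\qquad|f(x)|+u(x)^3\le\frac{Cg(|x|)^2}{|x|^3}.\tag{16}
$$

Letting $|x|\to\infty$ in $|x|\phi(x)\ge0$ and using Fatou's lemma gives $\int u^3\le8\pi k$. By Harnack's inequality,

$$
g(r)^3\le C\int_{r<|x|<2r}u^3\longrightarrow0\qquad(r\to\infty).
$$

### Step 3: $g$ varies slowly

We have $g''=-r\bar f$. By (16) there is $r_0$ such that $|r^2g''/g|\le1/20$ for $r\ge r_0$. The function $p=rg'/g$ satisfies

$$
rp'=p-p^2+r^2g''/g .
$$

If $p\ge1/10$ at some point of $[r_0,\infty)$, then it stays at least $1/10$, because $p'>0$ whenever $p=1/10$. This contradicts $g\to0$.

If $p\le-1/10$ at some point of $[r_0,\infty)$, then $rp'\le-p^2$ from that point on. So $p$ blows up at a finite radius, which contradicts $g>0$.

Hence $|p|\le1/10$ on $[r_0,\infty)$. Since $g$ is bounded on $(0,r_0]$, we obtain

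$$
g(Ls)^2\le C\,g(L)^2\,\omega(s)\quad(L\ge r_0,\ s>0),\qquad\text{where }\omega(s)=\max(s,1/s)^{1/5}.\tag{17}
$$

### Step 4: the far field

We claim that for $L\ge r_0$ and $x\neq0$,

$$
Lu(Lx)=\frac{g(L)}{|x|}+E_1(x),\qquad L\phi(Lx)=\frac{q(L)}{|x|}+E_2(x),\tag{18}
$$

where, with $C$ independent of $L$,

$$
|E_i(x)|+|x|\,|\nabla E_i(x)|\le C\,g(L)^2\,\frac{\omega(|x|)}{|x|}.\tag{19}
$$

To prove this, let $F\in L^1_{\rm loc}$ satisfy $|F(y)|\le\omega(|y|)|y|^{-3}$, and put $A(r)=\frac1{4\pi}\int_{|y|<r}F$. Write $x=r\vartheta$ with $|\vartheta|=1$. Rescaling $y$ by $r$ and using $\omega(rs)\le\omega(r)\omega(s)$ gives

$$
\Big|GF(x)-\frac{A(r)}r\Big|\le\frac{\omega(r)}{4\pi r}\int\frac{\omega(|y|)}{|y|^3}\,\Big|\frac1{|\vartheta-y|}-\mathbf 1_{\{|y|<1\}}\Big|\,dy\le\frac{C\omega(r)}r .
$$

The integral converges because its last factor is $O(|y|)$ at the origin, is integrable near $\vartheta$, and is $O(1/|y|)$ at infinity.

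The same argument with the differentiated kernel gives $|\nabla GF(x)+A(r)x/r^3|\le C\omega(r)/r^2$. Also $|A(r)-A(1)|\le5\omega(r)$. Hence $E=GF-A(1)/|x|$ satisfies

$$
|E|+|x||\nabla E|\le C\omega(|x|)/|x| .
$$

By (16) and (17), this applies to $L^3f(L\,\cdot)$ and to $L^3u(L\,\cdot)^3$, after division by $Cg(L)^2$. We obtain (18) and (19) with certain constants in place of $g(L)$ and $q(L)$ in (18). Averaging over $|x|=1$ shows that these constants differ from $g(L)$ and $q(L)$ by $O(g(L)^2)$. This proves the claim.

### Step 5: $\ell:=\liminf_{r\to\infty}q(r)/g(r)$ is less than $1$

This is the only step that uses $\beta<1$. From $\Delta\phi=\frac12u^3$ away from the origin and from (15),

$$
q''=\frac r2\,\overline{u^3},\qquad g''=\frac r2\,\overline{u^3\,(4\beta-3\phi/u)} .\tag{20}
$$

By (18), (19) and $g\to0$, we have $\liminf_{|x|\to\infty}\phi/u=\ell$.

Suppose $\ell\ge1$. If $\ell<\infty$, then $4\beta-3\ell<4-3\ell\le1/\ell$, so we can choose $\theta\ge0$ with

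$$
4\beta-3\ell<\theta<1/\ell .
$$

If $\ell=\infty$, take $\theta=0$.

In both cases, (20) shows that $g-\theta q$ is concave for large $r$. Being bounded, it is nondecreasing there. Since $g-\theta q\le g\to0$, it follows that $g\le\theta q$ for all large $r$. This is impossible if $\theta=0$, and it contradicts $\theta\ell<1$ otherwise. Hence $\ell<1$.

### Step 6: two distant critical atoms attract

Place nuclei of charge $k$ at $0$ and at $R=L\vartheta$, where $|\vartheta|=1$. Let $u_1=u$ and $\phi_1=\phi$, and let $u_2,\phi_2$ be their translates by $R$. Then $u_1+u_2\in\mathcal A$. Put

$$
\sigma=(u_1+u_2)^3-u_1^3-u_2^3=3u_1^2u_2+3u_1u_2^2 .
$$

The electrostatic interaction of the two undisturbed atoms is

$$
\frac{8\pi k^2}L-\int V_1u_2^3-\int V_2u_1^3+\frac12\int u_1^3\,Gu_2^3=2\int\nabla\phi_1\cdot\nabla\phi_2 .
$$

This follows from Fubini's theorem and the identity

$$
\int\nabla|x-y|^{-1}\cdot\nabla|x-y'|^{-1}\,dx=\frac{4\pi}{|y-y'|}.\tag{21}
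$$

Each atom has energy zero, so

$$
\begin{aligned}
\mathcal E(u_1+u_2)={}&2\int\nabla\phi_1\cdot\nabla\phi_2+2\int\nabla u_1\cdot\nabla u_2+\beta\int\big(4u_1^3u_2+6u_1^2u_2^2+4u_1u_2^3\big)\\
&-\int(\phi_1+\phi_2)\,\sigma+\frac14Q(\sigma).
\end{aligned}
$$

Testing (15) with $u_2$ is allowed, because $f\in L^{4/3}$ and $u_2\in X$. It gives

$$
2\int\nabla u_1\cdot\nabla u_2+4\beta\int u_1^3u_2-3\int\phi_1u_1^2u_2=0 .
$$

The same identity holds with the indices exchanged. Subtract both identities from the energy, and drop the remaining term $-3\int(\phi_1u_1u_2^2+\phi_2u_1^2u_2)\le0$. This yields

$$
\mathcal E(u_1+u_2)\le2\int\nabla\phi_1\cdot\nabla\phi_2-2\int\nabla u_1\cdot\nabla u_2+6\beta\int u_1^2u_2^2+\frac14Q(\sigma).\tag{22}
$$

Let $L\to\infty$ along a sequence on which $q(L)/g(L)\to\ell$. Abbreviate $g=g(L)$ and $q=q(L)$, and rescale $x$ by $L$ in each integral. The function

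$$
\frac{\omega(|x|)\,\omega(|x-\vartheta|)}{|x|^2\,|x-\vartheta|^2}
$$

is integrable over $\mathbb R^3$. Hence (16)–(19) and (21) give

$$
\int\nabla\phi_1\cdot\nabla\phi_2=\frac{4\pi q^2+O(g^3)}L,\qquad\int\nabla u_1\cdot\nabla u_2=\frac{4\pi g^2+O(g^3)}L,\qquad\int u_1^2u_2^2=\frac{O(g^4)}L .
$$

By (16) and (17), $L^3\sigma(Lx)$ is bounded by $Cg^3$ times a fixed function. That function has singularities of order $11/5$ at $0$ and $\vartheta$, and it decays like $|x|^{-27/10}$. It therefore lies in $L^{6/5}$, and $Q(\sigma)=O(g^6)/L$.

Inserting these estimates in (22), we get

$$
\mathcal E(u_1+u_2)\le\frac{8\pi g^2}L\big(\ell^2-1+o(1)\big).
$$

Since $0\le\ell<1$, the right side is negative for large $L$ in the sequence. This proves the first assertion of Theorem 3. The equivalence follows by combining it with Theorem 1. $\square$
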